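\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\rmd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Tm}{T_{\max}}

\title{\textbf{Sharp well-posedness of the incompressible Euler system with rough path advection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular the noise vector fields $\xi$ must be for the Euler equations on $\T^d$ with rough Lie transport to be well-posed. The driver may be any weakly geometric rough path of finite $p$-variation, $p\ge1$. For $d\ge3$ and every real $m>d/2+1$, the system is locally well-posed in $H^m$, in the sense of Hadamard, when $\xi\in H^{m+p-1}$. For every smaller Sobolev exponent of $\xi$, there are smooth initial velocities with no $H^m$-solution. In dimension two, solutions are global and the critical exponent is $\max\{m+p-2,p+1\}$. The positive results hold in Besov spaces, including the critical ones, and come with a Beale--Kato--Majda criterion and continuous dependence on all the data in the norm of the solution.
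\end{abstract}

\tableofcontents

\section{Introduction}

Transport noise represents the effect of unresolved scales on a fluid while keeping its circulation theorem. Holm \cite{Holm} derived such models from a variational principle with Brownian forcing, and Crisan, Holm, Leahy and Nilssen \cite{CHLN1} replaced Brownian motion by a geometric rough path. For an ideal incompressible fluid on the torus $\T^d$, $d\ge2$, the resulting system is
\begin{equation}\label{RE}\tag{RE}
\rmd u+P(u\cdot\nabla u)\,\rmd t-P\Lie^*_{\xi_k}u\,\rmd\bZ^k_t=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Here $\xi_1,\dots,\xi_K$ are divergence-free vector fields, $\Lie^*_\xi u=-(\xi\cdot\nabla u+u^j\nabla\xi^j)$, and $\bZ$ is a rough path of finite $p$-variation. The projection $P$ onto divergence-free, mean-free fields accounts for the pressure and for a harmonic constant.

The Sobolev theory of \eqref{RE} is due to the same four authors \cite{CHLN2}. They prove local existence and uniqueness in $H^m$ for $p\in[2,3)$, integers $m\ge m_*:=\lfloor d/2\rfloor+2$, and $\xi\in W^{m+2,\infty}$. Continuity in time in $H^m$, and the Beale--Kato--Majda (BKM) criterion at $m=m_*$, are obtained for $\xi\in W^{m+4,\infty}$. Dependence on the data is shown to be continuous in $H^{m-\epsilon}$ when $d=2$ or $m>m_*$. Their proof uses energy estimates for unbounded rough drivers \cite{BG,DGHT}; see \cite{HHN} for a survey and \cite{CFH} for the Brownian case.

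Later work has gone in two other directions. Roveri and Triggiano \cite{RT} and Galeati, Leahy and Nilssen \cite{GLN} proved Yudovich's theorem for $d=2$, $p\in[2,3)$ and $\xi\in C^3$. Linear transport equations with arbitrary $p$ were solved by Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT}, and by Nilssen and Vean \cite{NV}, who work in $L^2$ with $W^{\lfloor p\rfloor+1,\infty}$ noise. To our knowledge, the hypotheses of \cite{CHLN2} for the propagation of $H^m$ regularity have not been weakened, and no necessary condition was known.

Without noise, the Euler equations are well-posed in $H^m$ for every real $m>d/2+1$ and in the critical Besov spaces $B^{1+d/q}_{q,1}$ \cite{Vishik,Chae,PP,GLY}. They are ill-posed in $H^{d/2+1}$, as shown on $\R^2$ and $\R^3$ in \cite{BL}. Our aim is to cover the same range for \eqref{RE}, for all $p$, under the weakest possible assumption on $\xi$.

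\medskip
\textbf{Description of results.} Let $p\ge1$ and $m>d/2+1$ be real, and let $\xi\in H^\rho$. Theorem \ref{thm:lwp} gives a unique maximal solution, continuous with values in $H^m$, provided that
\begin{equation}\label{eq:range}
\rho\ge m+p-1\quad(d\ge3),\qquad\qquad \rho\ge m+p-2\ \text{ and }\ \rho>p+1\quad(d=2).
\end{equation}
It is stated in Besov spaces and includes the critical ones. With no further assumption on $\xi$, we obtain continuous dependence on $(u_0,\xi,\bZ)$ in $H^m$ (Theorem \ref{thm:cont}), a BKM criterion (Theorem \ref{thm:bkm}), and global existence for $d=2$ (Theorem \ref{thm:2d}). Theorem \ref{thm:sharp} shows that \eqref{eq:range} is \emph{necessary} for existence when $d\ge3$, and when $d=2$ and $m\ge3$. For $d=2$ and $2<m<3$, existence fails for $\rho<p+1$, and we do not decide the single value $\rho=p+1$.

The exponent $p-1$ has a simple origin. The path makes about $\lambda^p$ excursions of size $\lambda^{-1}$. Hence the part of $\xi$ at frequency $\lambda$ can displace a particle by $\lambda^{p-1}$ times its amplitude. To use this without loss, we switch on the frequencies of the advecting field one at a time, and estimate the effect of each along particle trajectories, on its own time scale.

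This telescoping is in the spirit of Bona--Smith approximation \cite{BS} and of frequency envelopes \cite{Tao}. The remainder estimate that we use goes back to Davie \cite{Davie} and is due in its abstract form to \cite{BG,DGHT,NV}. Uniqueness is proved by duality, as in \cite{DFS,BDFT}, but against a frequency-truncated dual equation. The counterexamples combine small fast loops, which Davie \cite{Davie} used for ordinary rough equations, with shear flows like those in \cite{BT}.

\medskip
\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} defines solutions and states the results.
\item Section \ref{sec:apriori} proves the a priori estimates and uniqueness.
\item Section \ref{sec:lwp} proves existence and continuous dependence.
\item Section \ref{sec:rest} treats blow-up, dimension two, and the counterexamples.
\item Appendix \ref{sec:urd} proves the abstract remainder estimate.
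\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\in[1,\infty)$ and $N=\lfloor p\rfloor$. Repeated indices are summed, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $\delta f_{st}=f_t-f_s$.

\subsection{Function spaces and inequalities}

Let $(\Delta_j)_{j\ge0}$ be the inhomogeneous Littlewood--Paley blocks on $\T^d=\R^d/(2\pi\mathbb Z)^d$ (see \cite{BCD}). Put $S_j=\sum_{i<j}\Delta_i$ and $S_j^\theta=S_j+\theta\Delta_j$ for $\theta\in[0,1]$. Fix $q\in[1,\infty]$ and $\nu\in[1,\infty)$, and abbreviate $B^m=B^m_{q,\nu}$, so that $B^m=H^m$ if $q=\nu=2$. A \emph{weight} is a sequence $c$ with $c_0=1$ and $c_j\le c_{j+1}\le2c_j$. We set
\[
|f|_{B^m,c}=\big|\big(c_j2^{jm}|\Delta_jf|_{L^q}\big)_j\big|_{\ell^\nu},
\]
which is $|f|_{B^m}$ when $c\equiv1$. A subscript $\sigma$ means divergence-free, and a ring means mean-free. For $\lambda\ge1$, let
\[
\|f\|_{q,n,\lambda}=\max_{i\le n}\lambda^{-i}|\nabla^if|_{L^q},\qquad
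f^*_\lambda(x)=\max_{i\le N}\sup_{|h|\le1/\lambda}\lambda^{-i}|\nabla^if(x+h)| .
\]
We call $f$ \emph{$\lambda$-band-limited} if its spectrum lies in the ball of radius $2\lambda$. Thus $\Delta_jf$ and $S^\theta_jf$ are $2^j$-band-limited. The following facts will be used repeatedly.
\begin{itemize}
\item A $\lambda$-band-limited $f$ is reproduced by convolution with a rescaled Schwartz kernel. Young's inequality gives
\begin{equation}\label{eq:bern}
\|f\|_{q,n,\lambda}+|f^*_\lambda|_{L^q}\le C_n|f|_{L^q}.
\end{equation}
\item If $\|f_j\|_{q,n,2^j}\le a_j$, then $|\Delta_if_j|_{L^q}\le C\min\{1,2^{n(j-i)}\}a_j$. Hence, for $0<\mu<n-1$,
\begin{equation}\label{eq:sum}
\Big|\sum_jf_j\Big|_{B^\mu,c}\le C\big|(c_j2^{j\mu}a_j)_j\big|_{\ell^\nu}.
\end{equation}
\item If $u$ is divergence-free and mean-free, its vorticity two-form $\omega=\bd u^\flat$ satisfies $|\Delta_j\omega|_{L^q}\simeq2^j|\Delta_ju|_{L^q}$. For $d=2$ we identify $\omega$ with a scalar.
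\end{itemize}

The Lie derivative of a tensor field has the form $\Lie_vF=v\cdot\nabla F+\nabla v*F$, where $*$ is a bilinear map with constant coefficients. It commutes with $\bd$, and $\Lie_v\omega=\bd(\iota_v\omega)$ for closed $\omega$. For divergence-free $v$ and $\varphi$, the field $\Lie_v\varphi=[v,\varphi]=\partial_j(v^j\varphi-\varphi^jv)$ is divergence-free and mean-free. This formula gives
\begin{equation}\label{eq:lie}
|\Lie_v\varphi|_{H^{n-1}}\le C|v|_{C^N}|\varphi|_{H^n}\quad(|n|\le N),\qquad
|\langle g,[v,\varphi]\rangle|\le2\int|\nabla g||v||\varphi| .
\end{equation}

\subsection{Geometric rough paths and the sewing lemma}

A \emph{control} is a continuous superadditive function $\varpi(s,t)\ge0$, $s\le t$, that vanishes for $s=t$. A \emph{rough path} will mean a weakly geometric $p$-rough path on $\R_+$. This is a continuous path in the free step-$N$ nilpotent group over $\R^K$ with locally finite $p$-variation in the Carnot--Carath\'eodory metric. Its increments have coordinates $Z^w_{st}$, indexed by words $w=k_1\cdots k_n$ of length $|w|=n\le N$, and satisfy Chen's relation
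\[
Z^\emptyset=1,\qquad Z^w_{st}=\sum_{w=w'w''}Z^{w'}_{sr}Z^{w''}_{rt}.
\]
A smooth path $z$ is identified with its lift $Z^w_{st}=\int_{s<r_1<\dots<r_n<t}\rmd z^{k_1}_{r_1}\cdots\rmd z^{k_n}_{r_n}$.

Let $\varpi_\bZ(s,t)$ be the $p$-th power of the $p$-variation on $[s,t]$. Define $\varpi_{\bZ,\bar p}$ in the same way for $\bar p\in[p,N+1)$. These are controls, $|Z^w_{st}|\le\varpi_{\bZ,\bar p}(s,t)^{|w|/\bar p}$, and $\varpi_{\lambda z}=\lambda^p\varpi_z$.

We write $\bZ^n\to\bZ$ on $[0,T]$ if all coordinates converge uniformly and $\sup_n\varpi_{\bZ^n}(0,T)<\infty$. This is weaker than convergence in $p$-variation. We need two facts from \cite[Chapter 8]{FV}. First, $\bZ^n\to\bZ$ implies $\varpi_{\bZ^n,\bar p}\to\varpi_{\bZ,\bar p}$ uniformly for $\bar p\in(p,N+1)$. Second, for every $\bZ$ and $T$ there are smooth paths $z^n\to\bZ$ with
\begin{equation}\label{eq:geod}
\varpi_{z^n}(0,T)\le C(1+\varpi_\bZ(0,T)).
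\end{equation}

We use the sewing lemma in Young's form. If $\Xi$ takes values in a Banach space and $|\Xi_{st}-\Xi_{sr}-\Xi_{rt}|\le A\varpi(s,t)^\zeta$ with $\zeta>1$, then for every partition $(t_i)$ of $[s,t]$,
\begin{equation}\label{eq:sew}
\Big|\Xi_{st}-\sum_i\Xi_{t_it_{i+1}}\Big|\le C_\zeta A\,\varpi(s,t)^\zeta .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Formulation of the rough Euler system}

Let $\xi\in(C^N_\sigma)^K$, $\Lie_k=\Lie_{\xi_k}$ and $L_k=P\Lie_k^*$. For $w=k_1\cdots k_n$, put $\Lie_w=\Lie_{k_1}\cdots\Lie_{k_n}$, with adjoint $L_w=L_{k_n}\cdots L_{k_1}$. By \eqref{eq:lie}, $L_k$ maps $\mathring H^{1-n}_\sigma$ to $\mathring H^{-n}_\sigma$ for $0\le n\le N$.

\begin{definition}[Solution]\label{def:sol}
A \emph{solution} of \eqref{RE} on $[0,T]$ is a path $u\in C([0,T];\mathring L^2_\sigma)$ starting at $u_0$, bounded in $W^{1,\infty}$, such that
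\[
u^\natural_{st}:=\delta u_{st}+\int_s^tP(u_r\cdot\nabla u_r)\,\rmd r-\sum_{1\le|w|\le N}L_wu_s\,Z^w_{st}
\]
satisfies $|u^\natural_{st}|_{H^{-N}}\le\varpi(s,t)^\zeta$ for some control $\varpi$ and some $\zeta>1$.
\end{definition}

For $p\in[2,3)$ this is the expansion used in \cite{CHLN2}. We ask less of the remainder, so uniqueness is proved in a larger class.

The data $(u_0,\xi,z)$ are \emph{regular} if all three are smooth. Then the classical energy method gives a unique maximal smooth solution, whose $H^{m_*}$-norm is unbounded if its lifespan is finite \cite[Section 5]{CHLN2}. Its vorticity satisfies
\begin{equation}\label{eq:vort}
\partial_t\omega+\Lie_v\omega=0,\qquad v=u+\xi_k\dot z^k .
\end{equation}

\subsection{Statement of the main results}

Call an exponent $m$ \emph{admissible} if $m>1+d/q$, or if $m=1+d/q$ and $\nu=1$. In that case $B^m\subset B^1_{\infty,1}\subset C^1$.

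\begin{assumption}\label{ass}
The exponents $m$ and $\tau$ are admissible, with $\tau\ge m$ if $d\ge3$ and $\tau\ge m-1$ if $d=2$. With $\rho=\tau+p-1$, the data are $u_0\in\mathring B^m_\sigma$, $\xi\in(B^\rho_\sigma)^K$ and a rough path $\bZ$.
\end{assumption}

For $q=\nu=2$, this is \eqref{eq:range}. In all cases $\xi\in B^p_{\infty,1}\subset C^N$. The constants in this section depend only on $d$, $K$, the exponents, and an upper bound for $|\xi|_{B^\rho}$. We write
\[
\Lambda(T)=1+\varpi_\bZ(0,T)+\int_0^T|\nabla u_t|_{L^\infty}\,\rmd t .
\]

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Under Assumption \ref{ass}, there are $\Tm\in(0,\infty]$ and $u\in C([0,\Tm);\mathring B^m_\sigma)$ such that, for each $T<\Tm$, $u$ is the unique solution of \eqref{RE} on $[0,T]$ and
\begin{equation}\label{eq:main}
\sup_{t\le T}|u_t|_{B^m}\le e^{C\Lambda(T)}|u_0|_{B^m}.
\end{equation}
If $\Tm<\infty$, then $|u_t|_{B^m}\to\infty$ as $t\uparrow\Tm$. We have $\Tm>T$ whenever
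\begin{equation}\label{eq:time}
Te^{C(1+\varpi_\bZ(0,T))}|u_0|_{B^m}\le1 .
\end{equation}
On compact intervals, $u^\natural$ has finite $\frac p{N+1}$-variation in $H^{-N}$. If $q=\nu=2$, this holds in $H^{m-N-1}$, and $u$ has finite $p$-variation in $H^{m-1}$.
\end{theorem}

\begin{theorem}[Continuous dependence on data]\label{thm:cont}
Under Assumption \ref{ass}, let $T<\Tm$. Suppose that $u^n_0\to u_0$ in $\mathring B^m_\sigma$, $\xi^n\to\xi$ in $(B^\rho_\sigma)^K$, and $\bZ^n\to\bZ$ on $[0,T]$. Then the corresponding solutions $u^n$ exist on $[0,T]$ for large $n$, and $u^n\to u$ in $C([0,T];B^m)$.
\end{theorem}

\begin{theorem}[BKM blow-up criterion]\label{thm:bkm}
Under Assumption \ref{ass}, suppose that $\Tm<\infty$. Then $\int_0^{\Tm}|\omega_t|_{B^0_{\infty,1}}\rmd t=\infty$. If $m>1+d/q$, then also $\int_0^{\Tm}|\omega_t|_{B^0_{\infty,\infty}}\rmd t=\infty$, and in particular $\int_0^{\Tm}|\omega_t|_{L^\infty}\rmd t=\infty$.
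\end{theorem}

\begin{theorem}[Global well-posedness in $2d$]\label{thm:2d}
Under Assumption \ref{ass} with $d=2$, we have $\Tm=\infty$, all Lebesgue norms of $\omega$ are conserved, and
\[
|u_t|_{B^m}\le|u_0|_{B^m}\exp\Big(C(1+\varpi_\bZ(0,t))\exp\big(Ct|\omega_0|_{B^0_{\infty,1}}\big)\Big).
\]
\end{theorem}

The counterexamples use rough paths that are lifts of a smooth path $z$ on $(0,\infty)$. For such drivers, call $u\in L^\infty(0,T;\mathring H^m_\sigma)\cap C([0,T];L^2)$ a \emph{weak $H^m$-solution} if it starts at $u_0$ and
\begin{equation}\label{eq:weak}
\frac{\rmd}{\rmd t}\langle u,\varphi\rangle=\langle u,[u+\xi_k\dot z^k,\varphi]\rangle\quad\text{in }\mathcal D'(0,T),\qquad\text{for all }\varphi\in\mathring C^\infty_\sigma .
\end{equation}
This makes sense for $\xi\in H^1$. Summing the expansion in Definition \ref{def:sol} over fine partitions shows that every solution bounded in $H^m$ is a weak $H^m$-solution.

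\begin{theorem}[Sharpness]\label{thm:sharp}
Let $p\ge1$, $m>d/2+1$ and $K=2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $d\ge3$ and $\rho<m+p-1$;
\item[(ii)] $d=2$ and $\rho<\max\{m+p-2,p+1\}$;
\item[(iii)] $d=2$, $m=3$ and $\rho=p+1$.
\end{enumerate}
Then there are $u_0\in\mathring H^m_\sigma$, $\xi\in(H^\rho_\sigma\cap H^1)^2$ and a geometric $p$-rough path, smooth on $(0,\infty)$, for which \eqref{RE} has no weak $H^m$-solution on any interval $[0,T]$, $T>0$. If $d\ge3$ or $m>3$, then $u_0$ can be taken smooth.
\end{theorem}

\begin{remark}[Stochastic equations]\rm
For fractional Brownian motion with Hurst parameter $H>1/4$, the dyadic piecewise linear approximations converge almost surely as $p$-rough paths for $p>1/H$ \cite{CQ,FV}. Theorem \ref{thm:cont} therefore gives almost sure Wong--Zakai convergence in $C([0,T];H^m)$, $T<\Tm$, whenever $\xi\in H^\rho$ with $\rho>m-1+1/H$. Theorem \ref{thm:sharp} concerns the class of all $p$-rough paths. It does not exclude better results for a particular random driver.
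\end{remark}

\section{A priori estimates}\label{sec:apriori}

\subsection{Remainder estimates}

We begin with two applications of Lemma \ref{lem:urd}.

\begin{lemma}\label{lem:rem}
Let $u$ be the smooth solution on $[0,T]$ for regular data. Let $\bar p\in[p,N+1)$ and $\varpi(s,t)=\varpi_{z,\bar p}(s,t)+t-s$. Then
\begin{equation}\label{eq:rem}
|\delta u_{st}|_{L^2}\le C\varpi(s,t)^{1/\bar p},\qquad|u^\natural_{st}|_{H^{-N}}\le C\varpi(s,t)^{(N+1)/\bar p},
\end{equation}
where $C$ depends on the data only through bounds for $\varpi(0,T)$, $|\xi|_{C^N}$ and $\sup_t|u_t|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:urd}(b) with $E_n=\mathring H^{1-n}_\sigma$ and $g=-\int_0^\cdot P(u\cdot\nabla u)\,\rmd r$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $Y$ solve $\dot Y=b_t+V_k(Y)\dot z^k$ in a Euclidean space, with $z$ smooth, $b$ bounded and $|V|_{C^N}\le R$. Let $\varpi$ be a control dominating $\varpi_z(s,t)$ and $\int_s^t|b_r|\,\rmd r$. If $\varpi(s,t)\le1$, then
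\[
\min\{1,|Y_t-Y_s|\}\le C\varpi(s,t)^{1/p},
\]
where $C$ depends only on $p$, $R$ and the dimensions.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:urd}(b) in $E_n=(C^n_0)^*$. Take for $f_t$ the Dirac mass at $Y_t$, and take $L_kf=-\operatorname{div}(V_kf)$ and $g=-\int\operatorname{div}(b_rf_r)\,\rmd r$. The estimate for $f^{(0)}$ is the claim, since $|f_t-f_s|_{E_1}\simeq\min\{1,|Y_t-Y_s|\}$.
\end{proof}

\subsection{Transport at a single frequency}\label{sec:single}

In this subsection $z$ is smooth, and $u$ and $\xi$ are divergence-free and smooth in space. The field $u$ is continuous in time and need not solve \eqref{RE}. We assume that $\varpi\ge\varpi_z$ is a control and that
\begin{equation}\label{eq:stand}
\varpi(0,T)\le1,\qquad|\xi|_{B^p_{\infty,1}}\le R,\qquad\int_s^t|u_r|_{W^{1,\infty}}\rmd r\le R\,\varpi(s,t).
\end{equation}
Constants depend only on $p$, $R$ and the dimensions involved. Along a trajectory $y$ of $v=u+\xi_k\dot z^k$, consider the linear equation
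\begin{equation}\label{eq:lin}
\dot x=\big(A_0(t)+A_k(y_t)\dot z^k\big)x+G_k(y_t)\dot z^k .
\end{equation}
Here $A=(A_k)_{k=1}^K$ and $G$ are smooth functions on $\T^d$, and $A_0$ is bounded with $\int_s^t|A_0|\le R\,\varpi(s,t)$. Let $M_{ts}$, $s,t\in[0,T]$, be the propagator of the homogeneous equation, and put $|M|=\sup_{s,t}|M_{ts}|$.

\begin{lemma}\label{lem:osc}
Let $\lambda\ge1$ and $\|A\|_{\infty,N,\lambda}\le R$. There is a partition $(t_i)$ of $[0,T]$, independent of the trajectory, such that the solution of \eqref{eq:lin} with $x_0=0$ satisfies
\[
\sup_t|x_t|\le C|M|\sum_i\varpi(t_i,t_{i+1})^{1/p}G^*_\lambda(y_{t_i}),\qquad
\sum_i\varpi(t_i,t_{i+1})^{1/p}\le C\lambda^{p-1}\varpi(0,T)^{1/p}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\lambda^p\varpi(s,t)\le\epsilon$ and $x_s=0$. Fix $\Gamma>G^*_\lambda(y_s)$. The pair $Y=(Y',Y'')=(\lambda(y-y_s),\lambda x/\Gamma)$ solves an equation driven by $\lambda z$, with drift $(\lambda u(y),A_0Y'')$ and vector fields
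\[
V_k(Y)=\big(\xi_k(y),\ \lambda^{-1}A_k(y)Y''+G_k(y)/\Gamma\big),\qquad y=y_s+Y'/\lambda .
\]
On the unit ball the $V_k$ are bounded in $C^N$, uniformly in $\lambda$. While $Y$ stays there, the control $C\lambda^p\varpi$ dominates $\varpi_{\lambda z}$ and the integral of the drift. Cut off $V$ outside the ball of radius $1/2$. Up to the exit time from that ball, Lemma \ref{lem:ode} gives $|Y|\le C\lambda\varpi(s,t)^{1/p}\le C\epsilon^{1/p}$. For a fixed small $\epsilon$, the exit therefore does not occur, and
\[
\sup_{[s,t]}|x|\le C\varpi(s,t)^{1/p}G^*_\lambda(y_s).
\]
Now choose the partition with $\varpi(t_i,t_{i+1})=\epsilon\lambda^{-p}$, except on the last interval, where $\le$ holds. By linearity, $x$ is the sum of the contributions of these intervals, propagated by $M$. This proves the first bound. The second holds because there are at most $\epsilon^{-1}\lambda^p\varpi(0,T)$ full intervals.
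\end{proof}

\begin{lemma}\label{lem:prop}
If $|A|_{B^{p-1}_{\infty,1}}\le R$, then $|M|\le C$.
\end{lemma}

\begin{proof}
By subdividing, we may assume that $\varpi(0,T)\le\epsilon$ for a small constant $\epsilon$. Keep $y$ and $A_0$ fixed, and let $M^{j+\theta}$ be the propagator with $S_j^\theta A$ in place of $A$. It is continuous in $j+\theta\in[0,\infty)$ and tends to $M$. Moreover $|M^0|\le e^{R\epsilon}\le2$.

The matrix $X_t=(\partial_\theta M^{j+\theta}_{t0})M^{j+\theta}_{0t}$ solves
\[
\dot X=\big[A_0+S_j^\theta A_k(y)\dot z^k,X\big]+\Delta_jA_k(y)\dot z^k,\qquad X_0=0 .
\]
This has the form \eqref{eq:lin}, and its propagator is conjugation by $M^{j+\theta}$. By \eqref{eq:bern}, $\|S_j^\theta A\|_{\infty,N,2^j}\le C$. Lemma \ref{lem:osc} with $\lambda=2^j$ therefore gives
\[
|X_t|\le C|M^{j+\theta}|^2\epsilon^{1/p}2^{j(p-1)}|\Delta_jA|_{L^\infty}.
\]
We also have $\partial_\theta M^{j+\theta}_{ts}=X_tM^{j+\theta}_{ts}-M^{j+\theta}_{ts}X_s$. As long as $|M^{j+\theta}|\le3$, integrating in $\theta$ and summing in $j$ gives $|M^{j+\theta}|\le2+C\epsilon^{1/p}R$. For small $\epsilon$ the right side is less than $3$, so the bound holds for all $j+\theta$ by continuity.
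\end{proof}

\begin{proposition}\label{prop:band}
Assume \eqref{eq:stand}, and let $u$ and $\xi$ be $\lambda$-band-limited. Let $F$ be a smooth tensor field, $n\ge0$, and $q\in[1,\infty]$.
\begin{enumerate}
\item[(i)] If $\partial_tF+\Lie_vF=0$, then $\|F_t\|_{q,n,\lambda}\le C_n\|F_s\|_{q,n,\lambda}$ for all $s,t\in[0,T]$. For $n=0$, band-limitation is not needed.
\item[(ii)] If $\partial_tF+\Lie_vF=f_t+\eta_k\dot z^k$ and $F_0=0$, with $f_t$ and $\eta$ $\lambda$-band-limited, then
\[
\|F_t\|_{q,n,\lambda}\le C_n\Big(\int_0^t|f_r|_{L^q}\rmd r+\lambda^{p-1}|\eta|_{L^q}\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbf F=(\lambda^{-|\alpha|}\partial^\alpha F)_{|\alpha|\le n}$. By the Leibniz rule, in case (i),
\[
\partial_t\mathbf F+v\cdot\nabla\mathbf F=\mathcal A[v]\mathbf F,
\]
where the entries of $\mathcal A[v]$ are fixed linear combinations of $\lambda^{1-|\beta|}\partial^\beta v$, $1\le|\beta|\le n+1$. Bernstein's inequality gives
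\[
|\mathcal A[u]|_{L^\infty}\le C|\nabla u|_{L^\infty},\qquad
|\mathcal A[\xi]|_{B^{p-1}_{\infty,1}}+\|\mathcal A[\xi]\|_{\infty,N,\lambda}\le C|\xi|_{B^p_{\infty,1}} .
\]
For $n=0$, the bounds in $L^\infty$ and $B^{p-1}_{\infty,1}$ hold for any $u$ and $\xi$. Thus $x_t=\mathbf F_t(y_t)$ solves \eqref{eq:lin} with $A_0=\mathcal A[u_t](y_t)$, $A_k=\mathcal A[\xi_k]$ and $G=0$. Lemma \ref{lem:prop} bounds the propagator. Since the flow of $v$ preserves volume, (i) follows.

In case (ii), the scaled derivatives of $f$ and $\eta$ appear as forcing terms. Estimate the first by Duhamel's formula and the second by Lemma \ref{lem:osc}. Then take the $L^q$-norm over trajectories, using Minkowski's inequality, preservation of volume, and \eqref{eq:bern}.
\end{proof}

\subsection{Solution estimates}

\begin{theorem}[Solution estimates]\label{thm:est}
Let the exponents be as in Assumption \ref{ass}, and let $u$ be the smooth solution on $[0,T]$ for regular data. For every weight $c$,
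\begin{equation}\label{eq:weighted}
\sup_{t\le T}|u_t|_{B^m,c}\le e^{C\Lambda(T)}\big(|u_0|_{B^m,c}+|u_0|_{B^m}|\xi|_{B^\rho,c}\big),
\end{equation}
where $C$ depends on the data only through a bound for $|\xi|_{B^\rho}$. In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Let $\varpi(s,t)=\varpi_z(s,t)+\int_s^t|\nabla u_r|_{L^\infty}\rmd r$. The interval $[0,T]$ splits into at most $\Lambda(T)$ intervals on which $\varpi\le1$. By iteration, first with $c\equiv1$ and then with general $c$, it suffices to prove \eqref{eq:weighted} with a constant in place of $e^{C\Lambda(T)}$ when $\varpi(0,T)\le1$.

Fix an integer $n>m+1$. For $j\ge0$ and $\theta\in[0,1]$, put $\lambda=2^j$ and $v^\theta=S^\theta_jv$, and solve
\[
\partial_t\omega^\theta+\Lie_{v^\theta}\omega^\theta=0,\qquad\omega^\theta_0=S^\theta_j\omega_0 .
\]
The forms $\omega^\theta$ are closed. They vanish for $j=\theta=0$ and tend to $\omega$ as $j\to\infty$. Hence
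\[
\omega=\sum_j\int_0^1\partial_\theta\omega^\theta\,\rmd\theta .
\]
Define a one-form $\alpha$ and a vector field $W$ by
\[
\partial_t\alpha+\Lie_{v^\theta}\alpha=0,\quad\alpha_0=\Delta_ju_0^\flat,\qquad\qquad
\partial_tW+\Lie_{v^\theta}W=\Delta_jv,\quad W_0=0 .
\]
Since $[\Lie_{v^\theta},\Lie_W]=\Lie_{[v^\theta,W]}$, we have $(\partial_t+\Lie_{v^\theta})\Lie_W\omega^\theta=\Lie_{\Delta_jv}\omega^\theta$. Differentiating the equation for $\omega^\theta$ in $\theta$ and comparing, we find
\begin{equation}\label{eq:var}
\partial_\theta\omega^\theta=\bd\alpha-\Lie_W\omega^\theta=\bd(\alpha-\iota_W\omega^\theta).
\end{equation}
The field $v^\theta$ satisfies \eqref{eq:stand} uniformly in $j$ and $\theta$. Put
\[
\beta_j=\int_0^t|\Delta_ju_r|_{L^q}\rmd r,\qquad\gamma_j=2^{j(p-1)}|\Delta_j\xi|_{L^q}.
\]
Proposition \ref{prop:band} and \eqref{eq:bern} give
\[
\|\alpha_t\|_{q,n+1,\lambda}\le C|\Delta_ju_0|_{L^q},\qquad
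\|W_t\|_{q,n,\lambda}\le C(\beta_j+\gamma_j),\qquad
\|\omega^\theta_t\|_{\infty,n,\lambda}\le C|\omega_0|_{L^\infty}.
\]
We claim that
\begin{equation}\label{eq:pre}
|u_t|_{B^m,c}\le C\Big(|u_0|_{B^m,c}+|u_0|_{B^m}|\xi|_{B^\rho,c}+|\omega_0|_{L^\infty}\int_0^t|u_r|_{B^m,c}\,\rmd r\Big).
\end{equation}

\textbf{Case $\tau\ge m$.} By \eqref{eq:var}, $\omega_t=\bd\sum_jU_j$ with
\[
\|U_j\|_{q,n,2^j}\le C\big(|\Delta_ju_0|_{L^q}+(\beta_j+\gamma_j)|\omega_0|_{L^\infty}\big).
\]
Now \eqref{eq:pre} follows from \eqref{eq:sum} with $\mu=m$ and Minkowski's inequality.

\textbf{Case $d=2$ and $m-1\le\tau<m$.} Here $m>1$. We regard $\omega^\theta$ as a scalar, so that $\Lie_W\omega^\theta=W\cdot\nabla\omega^\theta$. Its differential is a transported one-form. Hence
\[
\|\nabla\omega^\theta_t\|_{\infty,n,\lambda}\le C\kappa_j,\qquad
\kappa_j:=\sum_{i\le j}2^i|\Delta_i\omega_0|_{L^\infty}\le C2^j|\omega_0|_{L^\infty},
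\]
and so
\[
\|\partial_\theta\omega^\theta_t\|_{q,n,\lambda}\le C\big(2^j|\Delta_ju_0|_{L^q}+2^j\beta_j|\omega_0|_{L^\infty}+\gamma_j\kappa_j\big).
\]
Because $m-1\le\tau$ and $\tau$ is admissible,
\[
2^{j(m-1-\tau)}\kappa_j\le\sum_i2^{i(m-\tau)}|\Delta_i\omega_0|_{L^\infty}
\le C\sum_i2^{i(1+2/q-\tau)}2^{im}|\Delta_iu_0|_{L^q}\le C|u_0|_{B^m}.
\]
Thus $2^{j(m-1)}\gamma_j\kappa_j\le C|u_0|_{B^m}2^{j\rho}|\Delta_j\xi|_{L^q}$, and \eqref{eq:sum} with $\mu=m-1$ gives \eqref{eq:pre}.

Finally, Proposition \ref{prop:band}(i) with $n=0$, applied to \eqref{eq:vort}, gives $|\omega_0|_{L^\infty}\le C|\nabla u_r|_{L^\infty}$ for every $r\le T$. Insert this under the integral in \eqref{eq:pre} and apply Gr\"onwall's lemma.
\end{proof}

\subsection{Difference estimates and uniqueness}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $\xi\in B^p_{\infty,1}$ be divergence-free, and let $u^1,u^2$ be solutions on $[0,T]$ with the same $(\xi,\bZ)$. Then
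\[
\sup_{t\le T}|u^1_t-u^2_t|_{L^2}\le C|u_0^1-u^2_0|_{L^2},
\]
where $C$ may depend on the two solutions. In particular, solutions are unique.
\end{theorem}

\begin{proof}
Put $f=u^1-u^2$ and $F=-P(u^1\cdot\nabla u^1-u^2\cdot\nabla u^2)$. Choose $\bar p\in(p,N+1)$ close to $N+1$, and a control $\varpi\ge\varpi_{\bZ,\bar p}+(t-s)$, such that
\[
|f^\natural_{st}|_{H^{-N}}\le C\varpi(s,t)^{(N+1)/\bar p},\qquad f^\natural=u^{1,\natural}-u^{2,\natural}.
\]
Write $h_{st}=\varpi(s,t)^{1/\bar p}$. In the notation of Lemma \ref{lem:urd}, part (a) of that lemma gives
\begin{equation}\label{eq:fi}
|f^{(i)}_{st}|_{H^{-i}}\le Ch_{st}^{i+1},\qquad0\le i<N .
\end{equation}

\textbf{Step 1: test functions.} Fix $t_*\le T$ and a trigonometric polynomial $\phi\in\mathring C^\infty_\sigma$ with $|\phi|_{L^2}=1$. Let $\lambda=2^j$ be so large that $\phi$ is $\lambda$-band-limited. Put $u^\lambda=S_ju^1$, $\xi^\lambda=S_j\xi$ and $\Lie^\lambda_k=\Lie_{\xi_k^\lambda}$. Constants below are independent of $\lambda$, $\phi$ and $t_*$.

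For a smooth approximation $z$ of $\bZ$ satisfying \eqref{eq:geod}, solve backward in time
\[
\partial_t\varphi+[u^\lambda+\xi^\lambda_k\dot z^k,\varphi]=0,\qquad\varphi_{t_*}=\phi .
\]
The solution is divergence-free and mean-free. Proposition \ref{prop:band}(i), used on boundedly many subintervals, gives
\begin{equation}\label{eq:phi}
|\varphi_t|_{H^n}\le C_n\lambda^n,\qquad n\ge0 .
\end{equation}
Define
\[
\varphi^{(i)}_{st}=\varphi_s-\sum_{|w|\le i}\Lie^\lambda_w\varphi_tZ^w_{st},\qquad
\varphi^\natural_{st}=\varphi^{(N)}_{st}-\int_s^t[u^\lambda_r,\varphi_r]\,\rmd r .
\]
For $1\le b\le N$, apply Lemma \ref{lem:urd}(b) in reversed time, with exponent $\bar p$, spaces $E_n=\mathring H_\sigma^{b-n}$ and $M=C\lambda^b$. By \eqref{eq:lie}, the operators $\Lie_k^\lambda$ are bounded on these scales uniformly in $\lambda$. The resulting estimates and the Arzel\`a--Ascoli theorem allow us to let $z\to\bZ$ along a subsequence. We obtain a path $\varphi$ with $\varphi_{t_*}=\phi$, continuous in every $H^n$, that satisfies \eqref{eq:phi} and, with the coordinates of $\bZ$,
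\begin{equation}\label{eq:phii}
|\varphi^{(i)}_{st}|_{H^n}\le C\lambda^{n+i+1}h_{st}^{i+1}\quad(n,i\ge0,\ n+i<N),\qquad
|\varphi^\natural_{st}|_{H^{-1}}\le C\lambda^Nh_{st}^{N+1}.
\end{equation}

\textbf{Step 2: the duality identity.} Expand $f$ from the left endpoint and $\varphi$ from the right endpoint:
\[
\langle f_t,\varphi_t\rangle-\langle f_s,\varphi_s\rangle
=\Xi_{st}+\int_s^t\big(\langle F_r,\varphi_t\rangle-\langle f_s,[u^\lambda_r,\varphi_r]\rangle\big)\rmd r
+\langle f^\natural_{st},\varphi_t\rangle-\langle f_s,\varphi^\natural_{st}\rangle .
\]
With $\mathcal G_k=\Lie_k-\Lie_k^\lambda$, the first term is
\[
\Xi_{st}=\sum_{1\le|w|\le N}\langle f_s,(\Lie_w-\Lie^\lambda_w)\varphi_t\rangle Z^w_{st}
=\sum_{|wkw'|\le N}\langle f_s,\Lie_w\mathcal G_k\Lie^\lambda_{w'}\varphi_t\rangle Z^{wkw'}_{st}.
\]
Sum over partitions of $[0,t_*]$ whose mesh tends to zero. The two remainders disappear, and
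\begin{equation}\label{eq:dual}
\langle f_{t_*},\phi\rangle-\langle f_0,\varphi_0\rangle
=\int_0^{t_*}\big(\langle f,[u^1-u^\lambda,\varphi]\rangle+\langle u^2,[f,\varphi]\rangle\big)\rmd r+\lim\sum_l\Xi_{t_lt_{l+1}} .
\end{equation}
Here we used $\langle F,\varphi\rangle=\langle f,[u^1,\varphi]\rangle+\langle u^2,[f,\varphi]\rangle$. By \eqref{eq:lie} and \eqref{eq:phi}, the integrand is at most $C(\lambda^{-1}+|f_r|_{L^2})$.

\textbf{Step 3: the truncation error.} Since $\xi\in B^N_{\infty,1}$, there are numbers $\epsilon_\lambda\to0$ with $|\nabla^l(\xi-\xi^\lambda)|_{L^\infty}\le\epsilon_\lambda\lambda^{l-N}$ for $0\le l\le N$. Write $\mathcal G_k$ in divergence form and use the Leibniz rule. For $0\le n\le N$, we get
\begin{equation}\label{eq:G}
|\mathcal G_k\psi|_{H^{n-1}}\le C\epsilon_\lambda\lambda^{n-N}\max_{0\le l\le n}\lambda^{-l}|\psi|_{H^l}.
\end{equation}
In Chen's relation for $Z^{wkw'}_{st}$, the cut falls either before or after the letter $k$. Collecting the two kinds of terms, and writing $i=N-|wkw'|$, we obtain
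\[
\Xi_{sr}+\Xi_{rt}-\Xi_{st}=\sum_{|wkw'|\le N}\Big(\langle f^{(i)}_{sr},\Lie_w\mathcal G_k\Lie^\lambda_{w'}\varphi_t\rangle Z^{wkw'}_{rt}
+\langle f_s,\Lie_w\mathcal G_k\Lie^\lambda_{w'}\varphi^{(i)}_{rt}\rangle Z^{wkw'}_{sr}\Big).
\]
By \eqref{eq:lie}, \eqref{eq:phi} and \eqref{eq:G} with $n=N-|w'|$,
\[
|\Lie_w\mathcal G_k\Lie^\lambda_{w'}\varphi_t|_{H^i}\le C\epsilon_\lambda .
\]
By \eqref{eq:lie}, \eqref{eq:phii} and \eqref{eq:G} with $n=|w|$,
\[
|\Lie_w\mathcal G_k\Lie^\lambda_{w'}\varphi^{(i)}_{rt}|_{H^{-1}}\le C\epsilon_\lambda\lambda^{|w|-N}\lambda^{|w'|+i+1}h_{rt}^{i+1}=C\epsilon_\lambda h_{rt}^{i+1}.
\]
Together with \eqref{eq:fi} and the boundedness of $f$ in $H^1$, these bounds give
\[
|\Xi_{0t_*}|\le C\epsilon_\lambda,\qquad|\Xi_{st}-\Xi_{sr}-\Xi_{rt}|\le C\epsilon_\lambda h_{st}^{N+1}.
\]
By \eqref{eq:sew}, the last term in \eqref{eq:dual} is at most $C\epsilon_\lambda$.

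Let $\lambda\to\infty$ in \eqref{eq:dual} and take the supremum over $\phi$. This gives $|f_{t_*}|_{L^2}\le C|f_0|_{L^2}+C\int_0^{t_*}|f_r|_{L^2}\rmd r$, and Gr\"onwall's lemma concludes the proof.
\end{proof}

\section{Local well-posedness (Proof of Theorems \ref{thm:lwp} and \ref{thm:cont})}\label{sec:lwp}

Fix $\bar p\in(p,N+1)$. Convergence of data is meant as in Theorem \ref{thm:cont}.

\textbf{Step 1: regular data.} By \eqref{eq:main} in $H^{m_*}$, a smooth solution persists as long as $\Lambda$ is finite, and hence as long as it is bounded in $B^m$. While $\int_0^t|\nabla u|_{L^\infty}\le1$, estimate \eqref{eq:main} gives
\begin{equation}\label{eq:short}
|\nabla u_t|_{L^\infty}+|u_t|_{B^m}\le e^{C(1+\varpi_\bZ(0,t))}|u_0|_{B^m}.
\end{equation}
By a continuity argument, after enlarging $C$ in \eqref{eq:time}, the solution exists and satisfies \eqref{eq:short} on every interval $[0,T]$ for which \eqref{eq:time} holds.

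\textbf{Step 2: compactness.} Let regular data $(u_0^n,\xi^n,z^n)$ converge to $(u_0,\xi,\bZ)$. Suppose that the solutions $u^n$ exist on $[0,T]$ and are uniformly bounded in $B^m$.

Convergent sequences in $\ell^\nu$ have uniformly small tails. So there is a weight with $c_j\to\infty$ for which $|u^n_0|_{B^m,c}+|\xi^n|_{B^\rho,c}$ is bounded. By \eqref{eq:weighted}, all $u^n_t$ lie in a fixed ball of $|\cdot|_{B^m,c}$, which is compact in $B^m$. By \eqref{eq:rem} and the uniform convergence of $\varpi_{z^n,\bar p}$, the $u^n$ are equicontinuous in $L^2$. On a compact subset of $B^m$, the $L^2$ and $B^m$ topologies coincide. Hence $(u^n)$ is relatively compact in $C([0,T];B^m)$.

Since $\xi^n\to\xi$ in $C^N$, every term of $u^{n,\natural}_{st}$ converges in $H^{-N}$ along a convergent subsequence. Any limit $u$ therefore satisfies \eqref{eq:rem} and is a solution. By Theorem \ref{thm:uniq}, the whole sequence converges.

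\textbf{Step 3: continuation.} Fix $T_0$ and regular data converging to $(u_0,\xi,\bZ)$ on $[0,T_0]$. Let $\mathcal T$ be the set of $T\le T_0$ such that, for large $n$, the $u^n$ exist on $[0,T]$ and are uniformly bounded in $B^m$. By Step 1, $T^\dagger=\sup\mathcal T>0$. By Step 2, $u^n$ converges to a solution $u$ on each $[0,T]$ with $T\in\mathcal T$.

Suppose that $|u_t|_{B^m}\le M$ along a sequence $t\uparrow T^\dagger$. For each such $t$, we have $|u^n_t|_{B^m}\le M+1$ for large $n$. Step 1, started at time $t$, gives $\min\{t+\epsilon,T_0\}\in\mathcal T$, with $\epsilon>0$ depending only on $M$ and on the uniform bounds for $\xi^n$ and $z^n$. Hence $T_0\in\mathcal T$.

Thus either $T_0\in\mathcal T$, or $|u_t|_{B^m}\to\infty$ as $t\uparrow T^\dagger$. Together with uniqueness, this gives the maximal solution and the blow-up alternative. It also proves Theorem \ref{thm:cont} for sequences of regular data.

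\textbf{Step 4: passage to general data.} Given $T<\Tm$, use the approximations $(S_nu_0,S_n\xi,z^n)$ with $z^n$ as in \eqref{eq:geod}. In the limit, $u$ satisfies \eqref{eq:main}, \eqref{eq:weighted} and \eqref{eq:rem}. The argument of Step 1 then gives \eqref{eq:time} and \eqref{eq:short}. Steps 2 and 3 used only these estimates and the blow-up alternative. They now apply to arbitrary sequences of data, which proves Theorem \ref{thm:cont}.

It remains to prove the variation bounds. Lemma \ref{lem:rem} with $\bar p=p$ bounds $\sum_l|u^{n,\natural}_{t_lt_{l+1}}|_{H^{-N}}^{p/(N+1)}$ uniformly in $n$ and in the partition, and this bound passes to the limit. If $q=\nu=2$, then multiplication by $\xi_k$ is bounded on $H^a$ for $|a|\le\rho$, and $\rho\ge\max\{m-1,N\}$. Since $L_ku=-P(\iota_{\xi_k}\bd u^\flat)^\sharp$ and $u\cdot\nabla u$ is bounded in $H^{m-1}$, Lemma \ref{lem:urd} applies to $u^n$ in the scale $\mathring H^{m-i}_\sigma$, $0\le i\le N+1$. Lower semicontinuity of the norms gives the last assertions of Theorem \ref{thm:lwp}. \qed

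\section{Proof of the remaining results}\label{sec:rest}

\subsection{BKM blow-up criterion (Proof of Theorem \ref{thm:bkm})}

By \eqref{eq:main}, $\Tm<\infty$ forces $\int_0^{\Tm}|\nabla u|_{L^\infty}=\infty$. The first assertion follows from $|\nabla u|_{L^\infty}\le C|\omega|_{B^0_{\infty,1}}$.

Let $m>1+d/q$. We use the logarithmic argument of \cite{BKM}, in the form of \cite{KOT}. For every integer $J\ge0$,
\[
|\nabla u|_{L^\infty}\le CJ|\omega|_{B^0_{\infty,\infty}}+C2^{-J(m-1-d/q)}|u|_{B^m}.
\]
Put $y_t=\log(e+|u_t|_{B^m})$ and take $J\simeq y_t$. Then \eqref{eq:main} gives, for $t<\Tm$,
\[
y_t\le y_0+C\big(1+\Tm+\varpi_\bZ(0,\Tm)\big)+C\int_0^t|\omega_r|_{B^0_{\infty,\infty}}y_r\,\rmd r .
\]
If $\int_0^{\Tm}|\omega|_{B^0_{\infty,\infty}}$ were finite, Gr\"onwall's lemma would bound $y$, contradicting the blow-up alternative. \qed

\subsection{Global well-posedness in two dimensions (Proof of Theorem \ref{thm:2d})}

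We follow Vishik's argument \cite{Vishik}, starting with regular data. Write $\omega=\sum_j\omega^j$, where $\omega^j$ is the scalar transported by $v$ with initial value $\Delta_j\omega_0$. Then $|\omega^j_t|_{L^\infty}=|\Delta_j\omega_0|_{L^\infty}$.

By Proposition \ref{prop:band}(i) with $n=0$, the $L^\infty$-norm of a transported one-form grows by at most a factor $e^{C\Lambda(t)}$. Apply this to the differential of $\omega^j$, and to the one-form with initial value $\Delta_ju_0^\flat$, whose curl is $\omega^j$. We get
\[
|\Delta_i\omega^j_t|_{L^\infty}\le C\min\{1,e^{C\Lambda(t)}2^{-|i-j|}\}\,|\Delta_j\omega_0|_{L^\infty}.
\]
Summing in $i$ and $j$ gives $|\nabla u_t|_{L^\infty}\le C\Lambda(t)|\omega_0|_{B^0_{\infty,1}}$. By Gr\"onwall's lemma,
\[
\Lambda(t)\le(1+\varpi_z(0,t))\exp\big(Ct|\omega_0|_{B^0_{\infty,1}}\big).
\]
With \eqref{eq:main}, this proves the theorem for regular data. For the approximations in Step 4 of Section \ref{sec:lwp}, the bound is uniform on each bounded interval. By Step 2 they converge in $C([0,T];B^m)$ for every $T$, and all assertions pass to the limit. \qed

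\subsection{Sharpness (Proof of Theorem \ref{thm:sharp})}

\textbf{Step 1: reduction to a planar scalar.} We take $\xi_1=e_1$ and $\xi_2=\eta$, where $\eta$ is a divergence-free field on $\T^2$, regarded as a field on $\T^d$. Put $\mu=m$ if $d\ge3$ and $\mu=m-1$ if $d=2$. After increasing $\rho$, we are in one of three cases:
\[
\text{(A) }\mu>2,\ \ p+1\le\rho<\mu+p-1;\qquad\text{(B) }\mu=2,\ \ \rho=p+1;\qquad\text{(C) }1<\mu<2,\ \ 1<\rho<p+1 .
\]
Let $u$ be a weak $H^m$-solution. If $d=2$, let $\vartheta=\omega$. If $d\ge3$, let $\vartheta$ be the average of $u^3$ over $x^3,\dots,x^d$. Test \eqref{eq:weak} with $\nabla^\perp\chi$ or with $\chi(x^1,x^2)e_3$, respectively. This gives
\begin{equation}\label{eq:scalar}
\partial_t\vartheta+\dot z^k\xi_k\cdot\nabla\vartheta=g\quad\text{on }(0,T)\times\T^2,\qquad g\in L^\infty(0,T;L^2).
\end{equation}
Moreover, $\vartheta$ is bounded in $H^\mu$ and continuous in $L^2$ on $[0,T]$. Every mean-free $\vartheta_0\in H^\mu$ arises from some $u_0\in\mathring H^m_\sigma$, smooth if $\vartheta_0$ is; for $d\ge3$, take $u_0=\vartheta_0e_3$. It suffices to choose $\eta$, $z$ and $\vartheta_0$ so that no such $\vartheta$ exists.

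\textbf{Step 2: loops.} Let $\gamma_1$ be the unit segment in $\R^2$ in the direction $e_2$. Let $\gamma_{i+1}$ be the concatenation of the segment $\pi e_1$, the path $\gamma_i$, the segment $-\pi e_1$, and the reversal of $\gamma_i$. The signature of $\gamma_{i+1}$ is a group commutator, so by induction it vanishes at levels $1,\dots,i$. Thus $\gamma=\gamma_{N+1}$ is a closed loop with trivial step-$N$ signature. Call its length $\ell$.

If $\mathcal I_i(X)=\int\sin(X+\gamma^1_i)\,\rmd\gamma_i^2$, then $\mathcal I_1(X)=\sin X$ and $\mathcal I_{i+1}(X)=\mathcal I_i(X+\pi)-\mathcal I_i(X)$. Hence
\begin{equation}\label{eq:loop}
\int\sin(X+\gamma^1)\,\rmd\gamma^2=(-2)^N\sin X .
\end{equation}

\textbf{Step 3: the noise.} Put $l=\lfloor\mu\rfloor$ and $R_0=(l+1)\pi+1+\ell$. By cutting off a stream function, choose a divergence-free $\eta_0\in C^\infty_c(\R^2;\R^2)$ equal to $(-1/2)^N\sin(X^1)\,e_2$ on $[-R_0,R_0]^2$. For $n\ge1$, and large $\lambda_n$ to be chosen, define
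\[
x_n=(0,2^{-n}),\qquad a_n=2^{-n}\lambda_n^{1-\rho},\qquad M_n=\lfloor2^{-n}\lambda_n^p\rfloor\ge1,\qquad
\eta_n(x)=a_n\eta_0(\lambda_n(x-x_n)).
\]
We require $\eta_n$ to be supported in the interior of the strip $\Sigma_n=\{|x^2-2^{-n}|\le2^{-n-2}\}$. These strips are disjoint. Since $|\eta_n|_{H^\rho}\le C2^{-n}$, the field $\eta=\sum_n\eta_n$ belongs to $H^\rho$. On each $\Sigma_n$, the fields $\xi_k$ are smooth and tangent to the boundary.

Let $I_n$ be disjoint closed intervals decreasing to $0$, with midpoints $t_n$, to be chosen last. On the first half of $I_n$, the path $z$ runs $M_n$ times through $\lambda_n^{-1}\gamma$. On the second half it retraces its steps. Elsewhere $z=0$. We parametrize $z$ so that it is smooth on $(0,\infty)$.

Each loop has trivial step-$N$ signature. So the Carnot--Carath\'eodory norm of an increment within $I_n$ is at most $2\ell/\lambda_n$, and also at most the length traversed. Therefore
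\[
\varpi_z(I_n)\le(2\ell/\lambda_n)^{p-1}\cdot2M_n\ell/\lambda_n\le C2^{-n}.
\]
The lift returns to the identity at the ends of every $I_n$. It therefore extends to a rough path $\bZ$ on $\R_+$ with $\varpi_\bZ(0,t)\le C\sum_n2^{-n}$. Keeping only finitely many $I_n$ gives smooth paths that converge to $\bZ$ in $p$-variation, so $\bZ$ is geometric.

On each strip, the flow of $\dot z^k\xi_k$ over a whole interval $I_{n'}$ is the identity. Let $\psi_n:\Sigma_n\to\Sigma_n$ be the flow over the first half of $I_n$. It is a volume-preserving diffeomorphism and does not depend on the choice of the intervals. In the coordinates $X=\lambda_n(x-x_n)$, \eqref{eq:loop} shows that one loop adds $a_n\sin X^1$ to $X^2$, provided the trajectory stays in $[-R_0,R_0]^2$. During a loop, each coordinate moves by at most $\ell$. With $A_n=a_nM_n\simeq4^{-n}\lambda_n^{p+1-\rho}$, it follows that
\begin{equation}\label{eq:shear}
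\psi_n^{-1}(X^1,0)=(X^1,-A_n\sin X^1)\qquad\text{if }|X^1|\le(l+1)\pi\text{ and }A_n|\sin X^1|\le1 .
\end{equation}

\textbf{Step 4: the initial datum.} For $Q_n\in\{x^2=2^{-n}\}$ and $h_n>0$, define
\[
\Phi_n(\vartheta)=h_n^{1-\mu}\sum_{i=0}^l(-1)^i\binom li\vartheta(Q_n+ih_ne_1).
\]
Since $H^\mu(\T^2)\subset B^{\mu-1}_{\infty,\infty}$ and $l>\mu-1>0$, we have $|\Phi_n(\vartheta)|\le C|\vartheta|_{H^\mu}$ uniformly in $n$. We will choose $\lambda_n$, $Q_n$, $h_n$ and $\vartheta_0\in H^\mu$ so that
\begin{equation}\label{eq:unb}
\limsup_n|\Phi_n(\vartheta_0\circ\psi_n^{-1})|=\infty .
\end{equation}

In cases (A) and (B) we have $A_n\le1$. Take $h_n=\pi/\lambda_n$ and $Q_n=x_n+\frac12h_ne_1$. If $\vartheta=\kappa x^2+\text{const}$ on the box $X\in[-R_0,R_0]^2$, then \eqref{eq:shear} gives
\[
|\Phi_n(\vartheta\circ\psi_n^{-1})|=2^lh_n^{1-\mu}|\kappa|A_n\lambda_n^{-1}\simeq|\kappa|\,4^{-n}\lambda_n^{\mu+p-1-\rho}.
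\]
In case (A), take a smooth $\vartheta_0$ equal to $x^2$ for $0\le x^2\le1$. Then \eqref{eq:unb} holds if $\lambda_n$ grows fast enough.

In case (B), let $\chi$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Set
\[
\vartheta^n(x)=8^n(x^2-2^{-n})\,J^{-1}\sum_{i=1}^J\chi(2^i(x-x_n)),\qquad J=64^n .
\]
The second derivatives of the $J$ terms are supported in essentially disjoint annuli and have equal $L^2$-norms. Hence $|\vartheta^n|_{H^2}\le C8^nJ^{-1/2}=C$. For large $\lambda_n$, the function $\vartheta^n$ is affine on the box with $\kappa=8^n$, and so $|\Phi_n(\vartheta^n\circ\psi_n^{-1})|\simeq2^n$.

In case (C) we have $l=1$. Choose $\lambda_n$ so that $A_n\ge n$, and take $Q_n=x_n$ and $h_n=(A_n\lambda_n)^{-1}$. Let $\vartheta^n=\lambda_n^{1-\mu}\Theta(\lambda_n(x-x_n))$, where $\Theta\in C_c^\infty$ equals $X^2$ on $[-1,1]^2$. Then $|\vartheta^n|_{H^\mu}\le C$, and \eqref{eq:shear} gives
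\[
|\Phi_n(\vartheta^n\circ\psi_n^{-1})|=A_n^{\mu-1}\cdot A_n\sin(1/A_n)\to\infty .
\]

In cases (B) and (C), the bounded functionals $\vartheta\mapsto\Phi_n(\vartheta\circ\psi_n^{-1})$ on $H^\mu$ thus have unbounded norms. The Banach--Steinhaus theorem provides $\vartheta_0$ satisfying \eqref{eq:unb}. In all cases we may subtract the mean of $\vartheta_0$, since $\Phi_n$ vanishes on constants.

\textbf{Step 5: the time intervals.} Fix $0<\alpha<\min\{1,\mu-1\}$ and $\beta=\alpha/(1+\alpha)$. On $\Sigma_n$ we have the interpolation inequality $|f|_{L^\infty}\le C_n|f|_{L^2}^\beta|f|_{C^\alpha}^{1-\beta}$. Choose the $I_n$ so close to $0$ that
\[
C_n\big(1+|\vartheta_0\circ\psi_n^{-1}|_{C^\alpha(\Sigma_n)}\big)\,t_n^\beta\le h_n^{\mu-1}.
\]
Suppose that $\vartheta$ is as in Step 1, and let $t_n<T$. Integrate \eqref{eq:scalar} along the volume-preserving flow on $\Sigma_n$, from the left endpoint of $I_{n'}$ to $t_n$, and let $n'\to\infty$. This gives
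\[
|\vartheta_{t_n}-\vartheta_0\circ\psi_n^{-1}|_{L^2(\Sigma_n)}\le t_n|g|_{L^\infty L^2}.
\]
As $\vartheta$ is bounded in $H^\mu\subset C^\alpha$, interpolation yields $|\vartheta_{t_n}-\vartheta_0\circ\psi_n^{-1}|_{L^\infty(\Sigma_n)}\le C'h_n^{\mu-1}$, with $C'$ independent of $n$. Hence
\[
|\Phi_n(\vartheta_0\circ\psi_n^{-1})|\le|\Phi_n(\vartheta_{t_n})|+2^lC'\le C\sup_t|\vartheta_t|_{H^\mu}+2^lC'
\]
for all large $n$. This contradicts \eqref{eq:unb}. \qed

\appendix
\section{Unbounded rough drivers}\label{sec:urd}

The lemma below is a version of the remainder estimate of \cite{BG,DGHT}, which was extended to arbitrary $p$ in \cite{NV}. We prove it in the form that we need.

Let $E_0\subset\dots\subset E_{N+1}$ be Banach spaces with norms $|\cdot|_0\ge\dots\ge|\cdot|_{N+1}$. Assume that there are linear maps $J_\epsilon$, $\epsilon>0$, such that for $n'\le n$,
\[
|(1-J_\epsilon)f|_n\le C\epsilon^{n-n'}|f|_{n'},\qquad|J_\epsilon f|_{n'}\le C\epsilon^{n'-n}|f|_n .
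\]
For $\epsilon>1$ one can take $J_\epsilon=0$. For $\epsilon\le1$, Fourier truncation works on Sobolev scales. On $(C^n_0)^*$ one uses convolution with a mollifier whose moments of orders $1,\dots,N$ vanish.

\begin{lemma}\label{lem:urd}
Let $\bar p\in[p,N+1)$, and let $\varpi\ge\varpi_{\bZ,\bar p}$ be a control with $\varpi(0,T)\le R$. Let $L_k:E_n\to E_{n+1}$ have norm at most $R$ for $0\le n\le N$, and put $L_{k_1\cdots k_n}=L_{k_n}\cdots L_{k_1}$. Let $f$ and $g$ be paths with $|f_t|_0\le M$ and $|\delta g_{st}|_1\le M\varpi(s,t)$. Define
\[
f^{(i)}_{st}=f_t-\sum_{|w|\le i}L_wf_s\,Z^w_{st},\qquad f^\natural=f^{(N)}-\delta g .
\]
Assume one of the following:
\begin{enumerate}
\item[(a)] $|f^\natural_{st}|_{N+1}\le A\varpi(s,t)^{(N+1)/\bar p}$ for some $A<\infty$;
\item[(b)] $\bZ=z$ is smooth, $g$ is Lipschitz in $E_1$, and $\delta f_{st}=\int_s^tL_kf_r\dot z^k_r\,\rmd r+\delta g_{st}$ weakly.
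\end{enumerate}
Then
\[
|f^\natural_{st}|_{N+1}\le CM\varpi(s,t)^{(N+1)/\bar p},\qquad|f^{(i)}_{st}|_{i+1}\le CM\varpi(s,t)^{(i+1)/\bar p}\quad(0\le i<N),
\]
where $C$ depends only on $\bar p$, $K$, $R$ and the constants of $J_\epsilon$.
\end{lemma}

\begin{proof}
In case (b), iterating the equation $N$ times shows that $|f^\natural_{st}|_{N+1}=O(|t-s|^2)$. Since $(N+1)/\bar p\le2$, condition (a) holds for the control $\varpi+c(t-s)$ for each $c>0$. We may let $c\to0$ at the end, so it suffices to treat (a).

Let $A$ be the least constant in (a), and let $h=\varpi(s,t)^{1/\bar p}$, which we may assume positive. Take $\epsilon=h/\kappa$ with $\kappa\in(0,1]$, and let $i<N$. From the definition of $f^{(i)}$,
\[
|(1-J_\epsilon)f^{(i)}_{st}|_{i+1}\le CM\sum_{n=0}^i\epsilon^{i+1-n}h^n\le C_\kappa Mh^{i+1}.
\]
On the other hand, $f^{(i)}_{st}=\sum_{i<|w|\le N}L_wf_sZ^w_{st}+\delta g_{st}+f^\natural_{st}$. As $i+1\le\bar p$,
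\[
|J_\epsilon f^{(i)}_{st}|_{i+1}\le CM\sum_{n=i+1}^N\epsilon^{i+1-n}h^n+CMh^{\bar p}+C\epsilon^{i-N}Ah^{N+1}\le C(M+\kappa A)h^{i+1}.
\]
Therefore
\begin{equation}\label{eq:interp}
|f^{(i)}_{st}|_{i+1}\le(C_\kappa M+C\kappa A)h^{i+1}.
\end{equation}
Chen's relation gives
\[
f^\natural_{st}-f^\natural_{sr}-f^\natural_{rt}=\sum_{1\le|w|\le N}L_wf^{(N-|w|)}_{sr}Z^w_{rt}.
\]
By \eqref{eq:interp}, this has norm at most $(C_\kappa M+C\kappa A)h^{N+1}$ in $E_{N+1}$. By (a), the sums of $f^\natural$ over partitions tend to zero with the mesh. Hence \eqref{eq:sew} yields $A\le C_\kappa M+C\kappa A$. For small $\kappa$ we get $A\le CM$, and \eqref{eq:interp} gives the remaining estimates.
\end{proof}

\end{document}
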